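\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{aspt}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Vh}{\widehat V}
\newcommand{\Xh}{\widehat X}
\newcommand{\Yh}{\widehat Y}
\newcommand{\Ch}{\widehat C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nk}[1]{\|#1\|_K}
\newcommand{\ls}{\lambda^{*}}

\begin{document}
\title{The critical adaptive inflation for nonlinear stability of ensemble Kalman filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ensemble Kalman filter can diverge to infinity while tracking a dissipative signal. Tong, Majda and Kelly proved that this is prevented by an additive covariance inflation of size $\Theta(1+\Xi)$, where $\Theta$ is the norm of the ensemble innovation and $\Xi$ is the norm of the covariance between observed and unobserved components. We determine how much inflation is needed. For each dissipation rate we find an explicit critical inflation, comparable to $\min\{\Theta^2,\Xi\}$. Within a natural class of rules, the filter inherits the energy principle of every model with that rate if and only if its inflation asymptotically exceeds the critical one by a factor larger than one. We also characterize the monotone rules that work at all rates. The results cover perturbed observation and square root filters, with any ensemble size and any partial linear observation. Above the critical inflation, nondegenerate noise makes the filter geometrically ergodic. Below it, we construct smooth dissipative models for which large ensembles diverge almost surely. Inflation proportional to $\Theta$ allows divergence for every ensemble size of at least three.
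\end{abstract}

\section{Introduction}
The ensemble Kalman filter (EnKF) \cite{Eve03} and the ensemble square root filters (ESRF) \cite{BEM01,And01} estimate the state of a large nonlinear system from a small number of simulated trajectories. With sparse observations they can fail in a striking way: the ensemble runs off to infinity although the signal stays bounded. This \emph{catastrophic filter divergence} was observed numerically in \cite{HM10,GM13} and proved for a concrete model in \cite{KMT15}.

Tong, Majda and Kelly \cite{TMK} found a remedy. They add $\lambda_nI$ to the forecast covariance, where
\begin{equation}\label{e:tmk}
\lambda_n=c\,\Theta_n(1+\Xi_n)\,\mathbf 1\{\Theta_n>M_1\text{ or }\Xi_n>M_2\}.
\end{equation}
Here $\Theta_n$ measures the innovation and $\Xi_n$ the covariance between observed and unobserved components. Their main theorem says that if the model dissipates energy at rate $\beta$, then the signal-ensemble process dissipates energy at rate $\beta/2$. They deduce geometric ergodicity. They also report that the simpler choice $\lambda_n=c\Theta_n$ behaves much the same in experiments, and remark that the theory requires both statistics \cite[Section 7.4]{TMK}. Since inflation discards information carried by the ensemble, one would like to know how little of it suffices.

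In this article we answer this question for rules $\lambda_n=\varphi(\Theta_n,\Xi_n)$ with $\varphi$ nondecreasing in each argument. Such a rule passes the energy principle from every dissipative model to the filter if and only if, as $t\to\infty$,
\begin{equation}\label{e:univ}
\frac{\varphi(t,t^2)}{t^2}\to\infty,\qquad \varphi(t,0)\to\infty,\qquad \varphi(\theta,t)\to\infty\ \text{ for each }\theta>0 .
\end{equation}
The filter then dissipates at any rate below $\beta$. The rule \eqref{e:tmk} has $\varphi(t,t^2)\asymp t^3$, so it exceeds what is needed by a full power.

For a given $\beta$ we find the exact constant as well. Section \ref{s:energy} shows that the threshold is an explicit function $\ls_\beta$, which lies within a factor $3$ of
\[
\min\Big\{c_\Theta\,\frac{K}{K-1}\,\frac{\Theta_n^2}{\rho_0},\ \sqrt{\frac{1-\beta}{\beta}}\;\Xi_n\Big\},
\qquad
c_\Theta=\begin{cases}(1-\beta)/(4\beta)&\text{for EnKF},\\ (1-\sqrt\beta)/(2\sqrt\beta)&\text{for ESRF}.\end{cases}
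\]
Here $K$ is the ensemble size and $\sqrt{\rho_0}$ is the smallest nonzero singular value of the observation matrix. So the remark in \cite{TMK} is correct for rules that must serve all dissipation rates, but once $\beta$ is known either statistic suffices alone. In Section \ref{s:ergo} we deduce geometric ergodicity, without the restrictions that \cite{TMK} places on the thresholds and on the square root in the ensemble adjustment filter.

In Section \ref{s:div} we show that the failure below $\ls_\beta$ is not an artifact of the Lyapunov function. For large $K$ there is a smooth, Lipschitz, dissipative model with Gaussian noise for which the ensemble tends to infinity almost surely from every initial state. For $\lambda_n=c\Theta_n$ this happens for every $K\ge3$ and every $\beta$.

The closest earlier work is \cite{TMK}, from which we take the setting, the two statistics and the form of the Lyapunov function. Its companion \cite{TMKnon} treats filters without adaptive inflation under a dissipation hypothesis on the observed energy. Luo and Hoteit \cite{LH13} derive conditions on the inflation that control the observed residual in one step. Long-time accuracy with inflation is proved in \cite{KLS14,BB24,SW24} when the observations control the unstable dynamics, and \cite{DNR26,CSW26} give time-uniform results for linear Gaussian models. We know of no earlier necessary and sufficient condition for general dissipative models. Our divergent examples borrow from \cite{KMT15} the idea of a forecast map that locks the ensemble onto prescribed positions.

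Section \ref{s:methods} recalls the filters and Section \ref{s:ai} defines the critical inflation. Sections \ref{s:energy}, \ref{s:ergo} and \ref{s:div} treat energy principles, ergodicity and divergence. Section \ref{s:conc} discusses what remains open, and the Appendix proves two elementary lemmas.

\section{Ensemble based methods}\label{s:methods}
\subsection{Model setup and linear observations}
The signal is a Markov chain in $\R^d$ with transition kernel $Q$, observed linearly:
\[
U_n=\Psi(U_{n-1})+\zeta_n,\qquad \BE(\zeta_n\mid U_{n-1})=0,\qquad Z_n=HU_n+\omega_n .
\]
The $\omega_n$ are independent $\mathcal N(0,I_q)$ vectors, independent of the signal. As in \cite[Section 2.2]{TMK}, we choose coordinates in which $H=(H_0,0)$ and $H_0=\operatorname{diag}(h_1,\dots,h_q)$, with $h_i>0$. Put $\rho_0=\min_ih_i^2$ and $R=H_0^{-2}$, so that $\|H\|^{-2}I\preceq R\preceq\rho_0^{-1}I$.

Fix $K\ge2$ and let $\kappa=(K-1)/K$. An ensemble $W=(W^{(k)})_{k\le K}$ has mean $\overline W$ and sample covariance $\operatorname{cov}W$, normalized by $K-1$. We write
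\[
\nk W^2=\frac1K\sum_k|W^{(k)}|^2=|\overline W|^2+\kappa\tr\operatorname{cov}W .
\]

\subsection{Ensemble Kalman and square root filters}
Given the ensemble $V_{n-1}$, the forecasts $\Vh_n^{(k)}$ are drawn from $Q(V_{n-1}^{(k)},\cdot)$, independently of each other, of $U_n$ and of the observation noises. Let $\Ch_n=\operatorname{cov}\Vh_n$ and $\widetilde C_n=\Ch_n+\lambda_nI$, where $\lambda_n\ge0$. The EnKF analysis is
\begin{equation}\label{e:update}
V_n^{(k)}=\Vh_n^{(k)}-\widetilde C_nH^T(I+H\widetilde C_nH^T)^{-1}(H\Vh_n^{(k)}-Z_n^{(k)}),
\end{equation}
where $Z^{(k)}_n=Z_n+\omega_n^{(k)}$ and the $\omega_n^{(k)}$ are further independent $\mathcal N(0,I_q)$ vectors.

For ESRF we set $Z_n^{(k)}=Z_n$. Following \cite{TMK}, only the mean is updated with the inflated covariance. Thus $V_n$ is any ensemble whose mean is the average of the right side of \eqref{e:update} and whose covariance is
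\[
\Ch_n-\Ch_nH^T(I+H\Ch_nH^T)^{-1}H\Ch_n .
\]
This covers the transform and adjustment filters. By ETKF we mean the symmetric choice, in which the $d\times K$ matrix $\widehat S$ of forecast anomalies is multiplied on the right by $(I_K+(K-1)^{-1}\widehat S^TH^TH\widehat S)^{-1/2}$.

We write $\BE_{n-1}$ for expectation given the history up to time $n-1$, and often drop the index $n$. Split $V=(X,Y)$ into observed and unobserved components, and put
\[
\Ch=\begin{pmatrix}P&B\\B^T&\Ch^Y\end{pmatrix},\qquad T=\tr\Ch^Y,\qquad z=H_0^{-1}Z,\qquad \eta^{(k)}=H_0^{-1}(Z^{(k)}-Z).
\]
With $E^{(k)}=\Xh^{(k)}-z-\eta^{(k)}$, the update \eqref{e:update} becomes
\begin{equation}\label{e:block}
\begin{aligned}
X^{(k)}&=z+\eta^{(k)}+JE^{(k)},& J&=R(R+\lambda I+P)^{-1},\\
Y^{(k)}&=\Yh^{(k)}-GE^{(k)},& G&=B^T(R+\lambda I+P)^{-1}.
\end{aligned}
\end{equation}
For ESRF these identities hold for the means, $\eta=0$, and
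\begin{equation}\label{e:esrf}
\operatorname{cov}X=P-P(R+P)^{-1}P\preceq R,\qquad \operatorname{cov}Y=\Ch^Y-B^T(R+P)^{-1}B .
\end{equation}

\section{Adaptive inflation methods}\label{s:ai}
\subsection{Inflation rules}
For both filters we use the statistics
\[
\Theta_n=\Big(\frac1K\sum_k|H\Vh_n^{(k)}-Z_n^{(k)}|^2\Big)^{1/2},\qquad \Xi_n=\|B\|\quad\text{(operator norm)}.
\]
A \emph{rule} is a Borel function $\varphi:[0,\infty)^2\to[0,\infty)$, and the filter with this rule uses $\lambda_n=\varphi(\Theta_n,\Xi_n)$. A constant additive inflation can be included in $\varphi$.

A rule is \emph{monotone} if it is nondecreasing in each argument. It is \emph{proper} if, for every $\theta_0>0$, we have $\varphi(\theta,\xi)\to\infty$ as $\theta+\xi\to\infty$ with $\theta\ge\theta_0$. For monotone rules, properness is equivalent to the last two conditions in \eqref{e:univ}. The rule \eqref{e:tmk} is monotone and proper.

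\subsection{The critical inflation}
Let $\iota=2$ for EnKF and $\iota=1$ for ESRF. For $\beta\in(0,1)$ and positive $\lambda,s,a,\xi$, define
\[
\Phi_\beta(\lambda,s;a,\xi)=\frac{s^2+2\beta\lambda s+\beta^\iota\lambda^2}{as}+\frac{\beta(\lambda+s)^2}{\xi^2}.
\]
The \emph{critical inflation} $\ls_\beta(a,\xi)$ is the value of $\lambda$ for which
\begin{equation}\label{e:crit}
\inf_{s>0}\Phi_\beta(\lambda,s;a,\xi)=1-\beta .
\end{equation}
We set $\ls_\beta=0$ if $a\xi=0$. In applications $a$ is the rescaled squared innovation $\Theta^2/(\kappa\rho_0)$, and $s$ is an eigenvalue of $P$. Put
\[
c_\Theta=\frac{1-\beta}{2(\beta+\beta^{\iota/2})},\qquad c_\Xi=\sqrt{\frac{1-\beta}{\beta}} .
\]

\begin{lem}\label{l:crit}
The left side of \eqref{e:crit} increases continuously and strictly from $0$ to $\infty$ with $\lambda$. The function $\ls_\beta$ is monotone and homogeneous of degree one in $(a,\xi)$, and:
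\begin{enumerate}[(i)]
\item $\frac13\min\{c_\Theta a,c_\Xi\xi\}\le\ls_\beta(a,\xi)\le\min\{c_\Theta a,c_\Xi\xi\}$;
\item $\ls_\beta(a,\xi)\to c_\Theta a$ as $\xi\to\infty$, and $\ls_\beta(a,\xi)\to c_\Xi\xi$ as $a\to\infty$;
\item if $0<\gamma<\beta$, then $\big(\frac{1-\gamma}{1-\beta}\big)^{1/2}\ls_\beta\le\ls_\gamma\le\frac{\beta^2(1-\gamma)}{\gamma^2(1-\beta)}\ls_\beta$.
\end{enumerate}
\end{lem}

The proof is in the Appendix. The function $\Phi$ enters through one identity. Let $L=1/(1-\gamma)$. Let $\nu_0(s)=\lambda^2/(\lambda+s)^2$ for EnKF and $\nu_0=0$ for ESRF. Clearing denominators gives
\begin{equation}\label{e:id}
\frac{s(a-s)}{\gamma(\lambda+s)^2}+\nu_0(s)-L\Big(1+\frac{as}{\xi^2}\Big)
=\frac{Las}{\gamma(\lambda+s)^2}\big(1-\gamma-\Phi_\gamma(\lambda,s;a,\xi)\big).
\end{equation}

\section{Energy principles}\label{s:energy}
Our only hypothesis on the model is that of \cite[Section 4]{TMK}.

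\begin{aspt}[Energy principle]\label{a:energy}
There are $\beta\in(0,1)$ and $D_0\ge0$ such that
\[
\int|u'|^2\,Q(u,du')\le(1-\beta)|u|^2+D_0\qquad\text{for all }u\in\R^d .
\]
\end{aspt}

We call such a model \emph{$\beta$-dissipative}. The filter \emph{inherits the energy principle} if there are $r<1$ and $M,D>0$ such that, from every state,
\begin{equation}\label{e:lyap}
\BE_{n-1}\CE_n\le r\,\CE_{n-1}+D,\qquad \CE_n=\nk{V_n}^2+M|U_n|^2 .
\end{equation}
This implies $\sup_n\BE\CE_n<\infty$ whenever $\BE\CE_0<\infty$. The following two theorems hold for EnKF and for every ESRF.

\begin{thm}\label{t:main}
Fix $K\ge2$, $\beta\in(0,1)$ and $H$ with $1\le q<d$. Let $\varphi$ be monotone and proper. The filter inherits the energy principle from every $\beta$-dissipative model if and only if
\begin{equation}\label{e:cond}
\liminf_{\min\{\theta,\xi\}\to\infty}\ \frac{\varphi(\theta,\xi)}{\ls_\beta\big(\theta^2/(\kappa\rho_0),\,\xi\big)}>1 .
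\end{equation}
\end{thm}

\begin{thm}\label{t:univ}
Let $\varphi$ be monotone. The filter inherits the energy principle for all $K$, $d$, $H$, $\beta$ and all $\beta$-dissipative models if and only if \eqref{e:univ} holds. In that case \eqref{e:lyap} holds for every $r>1-\beta$.
\end{thm}

\begin{rem}\label{r:ex}
Multiplying a rule by the indicator in \eqref{e:tmk} changes none of these conditions. With Lemma \ref{l:crit} we obtain the following examples, where $c>0$.
\begin{enumerate}[(i)]
\item The rule $c\,\theta^{\alpha}(1+\xi)^{\alpha'}$, with $\alpha,\alpha'\ge0$, satisfies \eqref{e:univ} exactly when $\alpha,\alpha'>0$ and $\alpha+2\alpha'>2$. The case $\alpha=\alpha'=1$, $r=1-\beta/2$ is the energy principle of \cite{TMK}.
\item The rule $c\theta^2+\log(1+\xi)$ satisfies \eqref{e:cond} exactly when $c>c_\Theta/(\kappa\rho_0)$.
\item The rule $c\xi+\theta$ satisfies \eqref{e:cond} exactly when $c>c_\Xi$.
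\end{enumerate}
\end{rem}

\subsection{Sufficiency}
The following estimate concerns the analysis step alone. It allows $q=d$, and $\lambda_n$ need not come from a rule.

\begin{prop}\label{p:step}
Given $\beta\in(0,1)$, $\epsilon>0$ and $H_0$, there are $\theta_0,\lambda_0>0$ and $L_*\in(1,1/(1-\beta))$ with the following property. Suppose that, for some $N$,
\begin{equation}\label{e:hyp}
\lambda_n\ge\max\big\{\lambda_0,\ (1+\epsilon)\ls_\beta\big(\Theta_n^2/(\kappa\rho_0),\Xi_n\big)\big\}
\end{equation}
whenever $\Theta_n>\theta_0$ and $\max\{\Theta_n,\Xi_n\}>N$. Then
\[
\BE_{n-1}\nk{V_n}^2\le L_*\BE_{n-1}\nk{\Vh_n}^2+D_1\big(1+\BE_{n-1}|U_n|^2\big).
\]
The constant $D_1$ depends only on $\beta,\epsilon,H_0,N$. No constant depends on $K$ or $d$.
\end{prop}

By Lemma \ref{l:crit}(i), the hypothesis holds for $\lambda_n=c\Theta_n^2$ with $c$ large, and for $\lambda_n=\lambda_0+(1+\epsilon)c_\Xi\Xi_n$. Each of these uses only one statistic.

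The proof rests on a deterministic inequality that reduces any number of observed directions to one. Let $e_i$ be orthonormal eigenvectors of $P$, with eigenvalues $s_i$, and put $b_i=B^Te_i$. Since $\Ch\succeq0$, we have $b_i=0$ when $s_i=0$. All sums below run over the $i$ with $s_i>0$. Positivity of the Schur complement gives $\sum_i|b_i|^2/s_i\le T$.

\begin{lem}\label{l:core}
Let $\gamma\in(0,1)$, $L=1/(1-\gamma)$, $\lambda,a,\xi>0$, $\epsilon_0\ge0$ and $\|B\|\le\xi$. Suppose that $\nu:(0,\infty)\to[0,1]$ satisfies
\begin{equation}\label{e:scalar}
\frac{s(a-s)}{\gamma(\lambda+s)^2}+\nu(s)\le L\Big(1+\frac{as}{\xi^2}\Big)+\epsilon_0\qquad\text{for all }s>0 .
\end{equation}
Given $m\in\R^q$ and $\mu\in\R^{d-q}$, put $a_0=|m|^2+\tr P$ and $\epsilon_1=\epsilon_0+(a_0-a)_+/(4\gamma\lambda)$. Then
\begin{equation}\label{e:core}
|\mu-B^T(\lambda I+P)^{-1}m|^2+T-\sum_i(1-\nu(s_i))\frac{|b_i|^2}{s_i}\le L(a_0+|\mu|^2+T)+\epsilon_1T .
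\end{equation}
\end{lem}

\begin{proof}
First, \eqref{e:scalar} holds with $(a_0,\epsilon_1)$ in place of $(a,\epsilon_0)$. For $a_0\le a$, this is because both sides are affine in $a$ and the inequality is true at $a=0$. For $a_0>a$, use $s/(\lambda+s)^2\le1/(4\lambda)$.

Let $g=B^T(\lambda I+P)^{-1}m$ and choose a unit vector $\mathbf n$ with $\langle g,\mathbf n\rangle=|g|$. Put $c_i=\langle b_i,\mathbf n\rangle$. Then $\sum c_i^2=|B\mathbf n|^2\le\xi^2$ and $\sum c_i^2/s_i\le T$. Young's inequality gives $|\mu-g|^2\le L|\mu|^2+|g|^2/\gamma$. Since $|m|^2\le a_0-s_i$ for every $i$, the Cauchy--Schwarz inequality gives
\[
|g|^2\le|m|^2\sum_i\frac{c_i^2}{(\lambda+s_i)^2}\le\sum_i\frac{c_i^2(a_0-s_i)}{(\lambda+s_i)^2}.
\]
Using $|b_i|^2\ge c_i^2$ and $\nu\le1$, the left side of \eqref{e:core} is at most
\[
L|\mu|^2+T+\sum_i\frac{c_i^2}{s_i}\Big[\frac{s_i(a_0-s_i)}{\gamma(\lambda+s_i)^2}+\nu(s_i)-1\Big].
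\]
The bracket is at most $L-1+\epsilon_1+La_0s_i/\xi^2$. Hence the sum is at most $(L-1+\epsilon_1)T+La_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
By Lemma \ref{l:crit} we can fix $\gamma<\beta$ and $\delta>0$ such that
\[
(1+\epsilon)\ls_\beta(a,\xi)\ge(1+\delta)\,\ls_\gamma((1+\delta)a,\xi)\qquad\text{for all }a,\xi .
\]
Let $L=1/(1-\gamma)$. We will choose $\theta_0\le1\le\lambda_0$ at the end. The letter $C$ denotes constants depending only on $\beta,\epsilon,H_0$, and $C_N$ may also depend on $N$. We claim that, pathwise,
\begin{equation}\label{e:path}
\nk V\le\Big(\sqrt L+C\theta_0+C\,\frac{1+\nk\eta}{\sqrt{\lambda_0}}\Big)\nk\Vh+C_N(1+|z|+\nk\eta).
\end{equation}

Write $\lambda_+=\lambda+\|H\|^{-2}$. For both filters, \eqref{e:block}, \eqref{e:esrf} and Lemma \ref{l:gain} give
\begin{equation}\label{e:crude}
\begin{gathered}
\nk X\le|z|+\nk\eta+C+C\nk E/\lambda_+,\qquad \nk Y\le\nk\Yh+\|G\|\nk E,\\
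\|G\|\le\min\big\{\Xi/\lambda_+,\sqrt{T/\lambda_+}\big\}.
\end{gathered}
\end{equation}
Also $T\le2\nk\Yh^2$, $\nk E\le\Theta/\sqrt{\rho_0}$ and $\nk E\le\nk\Vh+|z|+\nk\eta$.

If $\max\{\Theta,\Xi\}\le N$, then $\nk E$ and $\|G\|$ are at most $C_N$. If $\Theta\le\theta_0$, then $\nk E\le C$ and $\|G\|\nk E\le C\theta_0\nk\Yh$. In both cases \eqref{e:path} follows.

In the remaining case \eqref{e:hyp} holds. The bound on $X$ in \eqref{e:crude} is then of the required form, so only $Y$ needs attention. We may assume $\xi:=\Xi>0$, since otherwise $G=0$. Put $a=(1+\delta)\Theta^2/(\kappa\rho_0)$ and $\lambda'=\lambda/(1+\delta)$, so that
\begin{equation}\label{e:above}
\lambda>\lambda'\ge\ls_\gamma(a,\xi).
\end{equation}

\emph{Removing $R$ and the perturbations.} Let $G_0=B^T(\lambda I+P)^{-1}$. Then $G=G_0(I-J)$ and $\|J\|\le C/\lambda_0$. By \eqref{e:above} and Lemma \ref{l:crit}(i), either $\xi\le C\lambda$ or $a\le C\lambda$. In the first case Lemma \ref{l:gain} gives $\|G_0\|\le C$. In the second it gives $\|G_0\|\nk E\le\sqrt{Ta/\lambda}\le C\nk\Yh$. Therefore
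\[
\nk{G_0JE}\le C\lambda_0^{-1}(\nk\Yh+\nk E),\qquad \nk{G_0\eta}\le C\lambda_0^{-1/2}\nk\Yh\nk\eta .
\]
By \eqref{e:block}, $\nk Y$ is at most the sum of these two terms and a main term $\mathcal I$, where
\[
\mathcal I^2=\begin{cases}\nk{\Yh-G_0(\Xh-z)}^2&\text{for EnKF},\\[2pt]
|\overline{\Yh}-G_0(\overline{\Xh}-z)|^2+\kappa\tr\operatorname{cov}Y&\text{for ESRF}.\end{cases}
\]

\emph{The main term.} Take $m=(\overline{\Xh}-z)/\sqrt\kappa$ and $\mu=\overline{\Yh}/\sqrt\kappa$. For EnKF,
\[
\tr\operatorname{cov}(\Yh-G_0\Xh)=T-\sum_i|b_i|^2\frac{2\lambda+s_i}{(\lambda+s_i)^2},
\]
so $\mathcal I^2/\kappa$ equals the left side of \eqref{e:core} with $\nu=\nu_0$. By \eqref{e:id} and \eqref{e:above}, condition \eqref{e:scalar} holds with $\epsilon_0=0$.

For ESRF, \eqref{e:esrf} and $R\preceq\rho_0^{-1}I$ show that $\mathcal I^2/\kappa$ is at most the left side of \eqref{e:core} with $\nu(s)=1/(1+\rho_0s)$. To check \eqref{e:scalar}, let
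\[
F_\lambda(s)=\frac{s(a-s)}{\gamma(\lambda+s)^2}-\frac{Las}{\xi^2}.
\]
By \eqref{e:id} and \eqref{e:above}, both $F_\lambda$ and $F_{\lambda'}$ are bounded above by $L$. With $s'=\lambda-\lambda'=\delta\lambda/(1+\delta)$, we have for all $s>0$
\[
\frac{F_\lambda(s)}s\le\frac a{\gamma\lambda^2}-\frac{La}{\xi^2}=\frac{F_{\lambda'}(s')}{s'}+\frac{s'}{\gamma\lambda^2}\le\frac{C_1}\lambda,
\]
where $C_1$ depends only on $\gamma$ and $\delta$. Thus $F_\lambda+\nu\le L$ for $s\le(L-1)\lambda/C_1$. For larger $s$ we have $\nu(s)\le C/\lambda$. So \eqref{e:scalar} holds with $\epsilon_0=C/\lambda_0$.

For both filters, Young's inequality gives
\[
a_0=\nk{\Xh-z}^2/\kappa=\nk{E+\eta}^2/\kappa\le a+C\nk\eta^2 .
\]
Lemma \ref{l:core} now yields
\[
\mathcal I^2\le L\big(\nk{\Xh-z}^2+\nk\Yh^2\big)+C\lambda_0^{-1}(1+\nk\eta^2)\nk\Yh^2 .
\]
Taking square roots completes the proof of \eqref{e:path}.

Finally, $\eta$ is independent of $\Vh$ and $\BE\nk\eta^2\le\tr R$. Taking conditional $L^2$ norms in \eqref{e:path} gives
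\[
\big(\BE_{n-1}\nk V^2\big)^{1/2}\le\big(\sqrt L+C\theta_0+C\lambda_0^{-1/2}\big)\big(\BE_{n-1}\nk\Vh^2\big)^{1/2}+C_N\big(1+\BE_{n-1}|U_n|^2\big)^{1/2}.
\]
Fix $L_*\in(L,1/(1-\beta))$. Choose $\theta_0$ small and $\lambda_0$ large, so that the first coefficient is less than $\sqrt{L_*}$, and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{t:main} and \ref{t:univ}]
Under \eqref{e:cond} there are $\epsilon,N_1>0$ such that $\varphi\ge(1+\epsilon)\ls_\beta$ when $\min\{\theta,\xi\}\ge N_1$. On the complement, $\ls_\beta$ is bounded by Lemma \ref{l:crit}(i). Properness therefore gives the hypothesis of Proposition \ref{p:step} for $N$ large. With $r=L_*(1-\beta)\in(1-\beta,1)$, Assumption \ref{a:energy} yields
\[
\BE_{n-1}\CE_n\le r\nk{V_{n-1}}^2+(M+D_1)(1-\beta)|U_{n-1}|^2+D .
\]
Choosing $M$ with $(M+D_1)(1-\beta)\le rM$ proves \eqref{e:lyap}.

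Under \eqref{e:univ} the rule is proper, and $\varphi(\theta,\xi)\ge\varphi(t,t^2)$ for $t^2=\min\{\theta^2,\xi\}$. By Lemma \ref{l:crit}(i), condition \eqref{e:cond} then holds with any $\gamma\in(0,1)$ in place of $\beta$. Applying Proposition \ref{p:step} with $\gamma$ small makes $L_*$ as close to $1$ as we wish.
\end{proof}

\subsection{Necessity}\label{s:nec}
For a deterministic forecast ensemble $\hat v\neq0$, let $\CA(\hat v)=\BE\nk V^2/\nk{\hat v}^2$, where $V$ is the analysis of $\hat v$ when $U_n=0$. The expectation is over the observation noises.

\begin{lem}\label{l:real}
Suppose that $\nk{\hat v_j}\to\infty$ and $\liminf_j\CA(\hat v_j)\ge1/(1-\beta)$. Then there is a smooth, noise-free, $\beta$-dissipative model from which the filter does not inherit the energy principle.
\end{lem}

\begin{proof}
Pass to a subsequence with $\nk{\hat v_j}\ge j^2$. Choose points $u_j^{(k)}$ on a ray from the origin, one at a time, at mutual distances at least $3$ and with
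\[
1\le|u_j^{(k)}|-(1-\beta)^{-1/2}|\hat v_j^{(k)}|\le1+6jK .
\]
Let $\chi$ be smooth, $[0,1]$-valued and supported in the open unit ball, with $\chi(0)=1$. Set $\Psi(u)=\sum_{j,k}\chi(u-u_j^{(k)})\hat v_j^{(k)}$. Then $|\Psi(u)|^2\le(1-\beta)|u|^2$, and the ensemble $u_j$ has forecast $\hat v_j$. From the state $(0,u_j)$ we get, for any $M$,
\[
\CE_{n-1}\sim\nk{\hat v_j}^2/(1-\beta)\to\infty,\qquad \BE_{n-1}\CE_n\ge(1-o(1))\CE_{n-1}.
\]
This contradicts \eqref{e:lyap}.
\end{proof}

We next describe the extremal forecasts for Lemma \ref{l:core}. Let $L=1/(1-\gamma)$ and $0<\bar\lambda<\ls_\gamma(a,\xi)$. Choose $s$ with $\Phi_\gamma(\bar\lambda,s;a,\xi)<1-\gamma$, which forces $s<(1-\gamma)a$. Put
\[
m=\sqrt{a-s},\qquad \tau=\xi/\sqrt s,\qquad \bar g=\xi/(\bar\lambda+s),\qquad \mu=\bar gm/(L-1).
\]
For real $f$ and $g\ge0$, define
\begin{equation}\label{e:line}
\hat x(f)=-m+\sqrt s\,f,\qquad \hat y(f)=\mu+\tau f,\qquad
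y_g(f)=\begin{cases}\hat y(f)-g\hat x(f)&\text{for EnKF},\\ \mu+gm&\text{for ESRF}.\end{cases}
\end{equation}
Let $\Gamma(f)=y_{\bar g}(f)^2-L(\hat x(f)^2+\hat y(f)^2)$. Under any law of $f$ with mean $0$ and variance $1$, the mean of $\Gamma$ is
\begin{equation}\label{e:Delta}
\Delta=\frac{\bar g^2m^2}\gamma+\nu_0(s)\tau^2-L(a+\tau^2)>0 ,
\end{equation}
where $\nu_0$ is taken at $\lambda=\bar\lambda$. Indeed, $(\mu+\bar gm)^2=L\mu^2+\bar g^2m^2/\gamma$, and $\Delta/\tau^2$ is the left side of \eqref{e:id}.

Below, $f\in\R^K$ is a fixed vector with $\overline f=0$ and $\nk f=1$.

\begin{proof}[Proof of necessity in Theorem \ref{t:main}]
Suppose that \eqref{e:cond} fails, and fix $\gamma<\beta$. By Lemma \ref{l:crit}(i) and (iii), there are $\delta\in(0,1)$ and a sequence of pairs $(\theta,\xi)$ with $\min\{\theta,\xi\}\to\infty$ such that
\[
\bar\lambda:=\rho_0^{-1}+\varphi(\theta,\xi)<\ls_\gamma(a,\xi),\qquad a=(1-\delta)^2\theta^2/(\kappa\rho_0).
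\]
Let $\hat v$ have members $\sqrt\kappa\,(\hat x(f_k),\hat y(f_k))$. The first entry is placed in an observed coordinate with $h_i^2=\rho_0$, the second in an unobserved coordinate, and all other coordinates are zero. Then $\Xi=\xi$, the observed sample variance is $s$, and $\nk{H\hat v}=(1-\delta)\theta$.

With probability tending to one, $|Z^{(k)}|\le\sqrt\theta$ for all $k$. On this event $\Theta\le\theta$ for large $\theta$. By monotonicity, the only nonzero entry of $G$ satisfies
\[
g=\frac{\xi}{\rho_0^{-1}+\lambda+s}\ge\bar g .
\]
By \eqref{e:block}, keeping only the mean in the case of ESRF,
\[
\nk Y\ge\sqrt\kappa\,\nk{y_g(f)}-g\sqrt{\theta/\rho_0}=(1-o(1))\sqrt\kappa\,\nk{y_g(f)} .
\]
The last step uses $\nk{y_g(f)}\ge gm\ge g\sqrt{\gamma a}$.

The function $g\mapsto\nk{y_g(f)}^2$ is convex, and by \eqref{e:Delta} it is larger at $\bar g$ than at $0$. Hence it increases beyond $\bar g$, and \eqref{e:Delta} gives $\kappa\nk{y_g(f)}^2\ge L\nk{\hat v}^2$. Thus $\liminf\CA(\hat v)\ge1/(1-\gamma)$. A diagonal sequence with $\gamma\uparrow\beta$ satisfies the hypothesis of Lemma \ref{l:real}.
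\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t:univ}]
Suppose that the first condition in \eqref{e:univ} fails. Since $c_\Theta,c_\Xi\to\infty$ as $\beta\to0$, condition \eqref{e:cond} fails for small $\beta$. The preceding proof applies, because it did not use properness. For each of the other two conditions we find forecasts $\hat v_t$ with $\nk{\hat v_t}\to\infty$ and $\liminf\CA(\hat v_t)>1$. Lemma \ref{l:real} then applies for small $\beta$.

Suppose that $\varphi(\cdot,0)\le\bar\lambda$. Take $H_0=h\operatorname{diag}(1,2)$, $\Yh=0$ and $\Xh^{(k)}=t(m+\delta f_kw)$, with $m=(1,-1)^T$ and $w=(1,1)^T$. Then $\Xi=0$, so $\lambda\le\bar\lambda$. Put $S=(R+\lambda I)^{-1}$. By the Sherman--Morrison formula, uniformly in $\lambda\in[0,\bar\lambda]$,
\[
J\xrightarrow[t\to\infty]{}RS\Big(I-\frac{ww^TS}{w^TSw}\Big)\xrightarrow[h\to0]{}\Pi=\frac15\begin{pmatrix}4&-4\\-1&1\end{pmatrix}.
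\]
We have $|\Pi m|^2=68/25>|m|^2$, and $\overline X=tJm+O(1)$ in $L^2$. So $\liminf\CA>1$ for small $h$ and $\delta$.

Suppose that $\varphi(\theta_1,\cdot)$ is bounded for some $\theta_1>0$. Take $H=(1,0)$, $\Xh^{(k)}=-1+\theta_1f_k/2$ and $\Yh^{(k)}=t(\mu+f_k)$. The variable $W=-\overline E$ is Gaussian with mean $1$. It is independent of $W'=\nk{E-\overline E}$, and $\Theta^2=W^2+W'^2$. Also $W'<\theta_1$ with positive probability. By \eqref{e:block} and dominated convergence,
\[
\frac{\BE\overline Y}t\to\mu+\BE\,W\psi(\Theta),\qquad
\psi(\theta)=\lim_{\xi\to\infty}\frac{\theta_1/(2\kappa)}{1+P+\varphi(\theta,\xi)} .
\]
The function $\psi$ is nonnegative, and positive on $[0,\theta_1]$. The density of $W$ is larger at $x>0$ than at $-x$, so $c:=\BE\,W\psi(\Theta)>0$. Hence $\liminf\CA\ge(\mu+c)^2/(\mu^2+1)$, which exceeds $1$ for large $\mu$.
\end{proof}

\section{Geometric ergodicity}\label{s:ergo}
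The proofs of ergodicity in \cite{TMKnon,TMK} show that the analysis map is a submersion at some point. This is the source of their restrictions on the adjustment filter. That step can be omitted, because a minorization is preserved by every measurable map.

\begin{aspt}[Local minorization]\label{a:minor}
For each $\ell>0$ there are $\alpha>0$ and a probability measure $\pi_0$ such that $Q(u,\cdot)\ge\alpha\pi_0$ whenever $|u|\le\ell$.
\end{aspt}

For a dissipative model, $\Psi$ is bounded on balls. So this assumption follows from the nondegenerate noise assumption of \cite[Section 5]{TMK}, with $\pi_0$ uniform on the unit ball.

\begin{thm}\label{t:ergo}
Let the model satisfy Assumptions \ref{a:energy} and \ref{a:minor}, and let $\varphi$ be a proper rule satisfying \eqref{e:cond}. Consider EnKF, or any ESRF whose analysis anomalies are a Borel function of the forecast. Then $(U_n,V_n)$ has a unique invariant probability measure $\pi$, and there are $C<\infty$ and $r_0<1$ such that, for every initial law,
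\[
\|\operatorname{Law}(U_n,V_n)-\pi\|_{TV}\le Cr_0^n(1+\BE\CE_0).
\]
\end{thm}

\begin{proof}
We use Harris' theorem in the form of \cite[Theorem 1.2]{HM11}. It gives the stated conclusion for a Markov chain that satisfies \eqref{e:lyap}, provided that its transition probabilities from a set $\{\CE\le\ell\}$, with $\ell>2D/(1-r)$, all dominate a fixed positive multiple of one probability measure.

The inequality \eqref{e:lyap} was proved above, without using monotonicity. On $\{\CE\le\ell\}$ the signal and all members lie in a fixed ball. From such a state, the joint law of $U_n$, $\Vh_n$ and the observation noises dominates $\alpha^{K+1}\pi_0^{\otimes(K+1)}\otimes\mathcal G$, where $\mathcal G$ is the Gaussian law of the noises. The new state is a fixed Borel function of these variables. Pushing the inequality forward by this function gives the required minorization.
\end{proof}

\section{Catastrophic filter divergence}\label{s:div}
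We now show that too little inflation allows actual divergence. In this section the filter is EnKF or ETKF, and a single coordinate is observed.

\begin{thm}\label{t:div}
Let $d=3$, $H=(h,0,0)$ and $\beta\in(0,1)$, and let $\varphi$ be monotone. Assume one of the following.
\begin{enumerate}[(a)]
\item For some $\theta,\xi>0$ we have $\limsup_{t\to\infty}t^{-2}\varphi(t\theta,t^2\xi)<\ls_\beta(\theta^2/h^2,\xi)$, and $K$ is sufficiently large.
\item $\varphi(t,t^2)=o(t^2)$ and $K\ge3$.
\end{enumerate}
Then there is a smooth, globally Lipschitz $\Psi$ with $|\Psi(u)|^2\le(1-\beta)|u|^2$ such that, with $\mathcal N(0,I_3)$ system noise and from every initial state, $\nk{V_n}\to\infty$ almost surely. With positive probability the growth is exponential.
\end{thm}

This model satisfies Assumptions \ref{a:energy} and \ref{a:minor}. Since $\kappa\to1$ as $K\to\infty$, part (a) matches the threshold of Theorem \ref{t:main}. For example, the rules in Remark \ref{r:ex}(ii) and (iii) allow divergence of large ensembles when $c<c_\Theta/h^2$ and $c<c_\Xi$, respectively. Part (b) covers $\lambda_n=c\Theta_n$, with or without an added constant.

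The model can move each member freely, but cannot transfer energy between members. We therefore need a forecast in which the analysis amplifies \emph{every} member. An extra coordinate, which the analysis leaves unchanged to leading order, then tells the model where to send each one.

\begin{proof}
Let $L=1/(1-\beta)$ and write points as $(x,y,w)$.

\emph{Step 1: an amplified ensemble.} For $\hat x,\hat y\in\R^K$, let $s_*$ be the sample variance of $\hat x$ and $\xi_*$ the sample covariance of $\hat x$ and $\hat y$. Let $\theta_*=h\nk{\hat x}$. With $g=\xi_*/(\lambda+s_*)$, put
\[
y_k(\lambda)=\hat y_k-g\hat x_k\quad\text{(EnKF)},\qquad y_k(\lambda)=\overline{\hat y}-g\overline{\hat x}\quad\text{(ETKF)}.
\]
We find $\hat x$, $\hat y$ and $\bar\lambda>0$ with three properties.
\begin{enumerate}[(S1)]
\item The vector $\hat x$ is nonconstant and has no zero entry. The span of $\mathbf 1=(1,\dots,1)$ and $\hat x$ contains $\hat y$, but contains no standard basis vector and no difference of two distinct ones.
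\item For some $\theta>\theta_*$ and $\xi>\xi_*>0$, we have $\varphi(t\theta,t^2\xi)\le t^2\bar\lambda$ for all large $t$.
\item $y_k(\lambda)^2>L(\hat x_k^2+\hat y_k^2)$ for all $k$ and all $\lambda\in[0,\bar\lambda]$.
\end{enumerate}

In case (a), homogeneity lets us choose $c<1$ and $\bar\lambda$ so that $\bar\lambda$ lies strictly between the upper limit and $\ls_\beta(c^2\theta^2/h^2,c^2\xi)$. Use the construction \eqref{e:line} with $\gamma=\beta$ and with $(c^2\theta^2/h^2,c^2\xi)$ in place of $(a,\xi)$.

The quadratic polynomial $\Gamma-\Delta$ has leading coefficient $d_2=\nu_0\tau^2-L(s+\tau^2)<0$. It has mean zero under every law with mean $0$ and variance $1$, so it equals $d_2(f^2-1)+d_1f$ for some $d_1$. Its roots are therefore $u$ and $-1/u$ for some $u>0$. At both roots $\Gamma=\Delta>0$. Moreover, the law with mass $1/(1+u^2)$ at $u$ and the remaining mass at $-1/u$ has mean $0$ and variance $1$.

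Place $\lfloor K/(1+u^2)\rfloor$ members at $(\hat x(u),\hat y(u))$ and the others at $(\hat x(-1/u),\hat y(-1/u))$. As $K\to\infty$, the sample moments converge to those of this law. In particular $\theta_*\to c\theta$, $\xi_*\to c^2\xi$ and $s_*\to s$. So for large $K$ we have (S2), and (S3) at $\lambda=\bar\lambda$.

Decreasing $\lambda$ increases $g$. For EnKF, $(\hat y_k-g\hat x_k)^2$ is convex in $g$ and is larger at $\lambda=\bar\lambda$ than at $g=0$, so it keeps increasing. For ETKF, the same monotonicity follows from $\overline{\hat x}<0<\overline{\hat y}$. This proves (S3). Each cluster has at least two members, which gives the span condition in (S1). A small translation of $\hat x$ removes any zero entries and preserves the strict inequalities.

In case (b), let $f$ be the vector $(2^k)_{k\le K}$, centered and normalized to $\nk f=1$. Take $\hat x_k=f_k-m$, $\hat y_k=mf_k$ and $\bar\lambda=1$. Then $g\in[m/2,m]$, so $y_k(\lambda)\ge m^2/2-O(m)$, while $|\hat x_k|+|\hat y_k|=O(m)$. Hence (S3) holds for large $m$. Property (S2) follows from monotonicity. A nonconstant vector in the span has distinct entries, no three of which are in arithmetic progression. Since $K\ge3$, this gives (S1).

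\emph{Step 2: the model.} By (S1) there is $w\in\R^K$, orthogonal to $\mathbf 1$ and $\hat x$, whose entries are distinct and nonzero. Put $p_k=(\hat x_k,\hat y_k,w_k)$. Take $w$ small and $\Lambda>1$ close to $1$, so that
\[
y_k(\lambda)^2>L\Lambda^2|p_k|^2\qquad\text{for all $k$ and all }\lambda\in[0,\bar\lambda].
\]
We also require that no ratio $w_k/w_l$ with $k\ne l$ is an integer power of $\Lambda$. This excludes only countably many $\Lambda$.

Let $S_k=\{(0,y_k(\lambda),w_k):0\le\lambda\le\bar\lambda\}$, and let $O_k$ be its $\delta$-neighborhood. For small $\delta$, the sets $\Lambda^jO_k$ have pairwise disjoint third coordinates, and $|u|^2>L\Lambda^2|p_k|^2$ on $O_k$. Let $\chi_k$ be smooth, $[0,1]$-valued, supported in $O_k$ and equal to $1$ near $S_k$. Define
\[
\Psi(u)=\sum_{j\ge j_0}\sum_{k=1}^K\chi_k(\Lambda^{-j}u)\,\Lambda^{j+1}p_k .
\]
This map is smooth, has bounded derivative by scaling, and satisfies $|\Psi(u)|^2\le|u|^2/L$.

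Since $\hat x_k\neq0$, there is $C_2\ge2+2\sqrt K$ such that
\[
\Omega=\{(x,y,w):|y|\le C_2(1+|x|)\}
\]
contains all points within distance $1$ of the rays $[0,\infty)p_k$. The constant $C_2$ does not depend on $\delta$ or $j_0$. Taking $\delta$ small and $j_0$ large, we ensure that $\Psi=0$ on $\Omega$.

\emph{Step 3: escape.} Say that time $n$ is \emph{at level $j$} if $U_n$, all $\Vh_n^{(k)}-\Lambda^jp_k$ and all observation noises at time $n$ have norm at most $\Lambda^{j/2}$. Uniformly on this event, as $j\to\infty$,
\[
\Lambda^{-j}\Theta_n\to\theta_*,\qquad \Lambda^{-2j}P\to s_*,\qquad \Lambda^{-2j}B\to(\xi_*,0).
\]
By (S2) and monotonicity, $\lambda':=\Lambda^{-2j}\lambda_n$ lies in $[0,\bar\lambda]$ for large $j$. Then \eqref{e:block} gives
\[
\Lambda^{-j}V_n^{(k)}=(0,y_k(\lambda'),w_k)+o(1).
\]
For ETKF we also use that the transform matrix converges to the projection orthogonal to $\hat x-\overline{\hat x}\mathbf 1$. This projection annihilates the anomalies of $\hat x$ and $\hat y$, and fixes $w$.

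Hence there is $j_1\ge j_0$ such that, at any level $j\ge j_1$, we have $\Psi(V_n^{(k)})=\Lambda^{j+1}p_k$ for all $k$. Time $n+1$ is then at level $j+1$, provided that each of its noise variables has norm at most $(1-\sqrt{1-\beta})\Lambda^{j/2}$. These events are independent and have positive probabilities, and their failure probabilities are summable in $j$. So from level $j_1$ the event
\[
\mathcal D=\{\liminf_nn^{-1}\log\nk{V_n}>0\}
\]
has probability at least some $\alpha_1>0$.

\emph{Step 4: almost sure divergence.} Suppose that $\nk{V_0}\le\ell$, with $U_0$ arbitrary. With probability bounded below in terms of $\ell$ alone, the following hold: $|\zeta_1|\le1$, all forecasts $\Vh_1^{(k)}$ lie in the unit ball, and their sample variance in $y$ is smaller than that in $x$.

On this event $U_1\in\Omega$, because $\Psi$ takes values in the rays. Also the gain in $y$ is at most the gain in $x$ in absolute value. For EnKF, each analysis member therefore satisfies $|y|\le|x|+2$. For ETKF this holds for the mean, and each anomaly has norm at most $\sqrt K$. In both cases all $V_1^{(k)}$ lie in $\Omega$. So $U_2$ and $\Vh_2$ are pure noise, and time $2$ is at level $j_1$ with a fixed positive probability.

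Let $p(u,v)$ be the probability of $\mathcal D$ from the state $(u,v)$. We have shown that $\inf\{p(u,v):\nk v\le\ell\}>0$ for every $\ell$. The event $\mathcal D$ is shift invariant, so L\'evy's zero-one law gives $p(U_n,V_n)\to\mathbf 1_{\mathcal D}$ almost surely. Outside $\mathcal D$ this forces $\nk{V_n}\to\infty$, and on $\mathcal D$ the same holds by definition.
\end{proof}

Theorem \ref{t:main} is exact for every $K$, so one might expect Theorem \ref{t:div}(a) to hold for every $K$ too. It does not. The rule $8\theta^2/h^2+\log(1+\xi)$ satisfies the inequality in (a) for small $\beta$, but the next result applies to it.

\begin{prop}\label{p:two}
Consider ETKF with $K=2$ and $H=(h,0,\dots,0)$. Let $\varphi$ be proper, with $\varphi(\theta,\xi)\ge8\theta^2/h^2$. For every dissipative model with bounded noise covariance and every initial state, $\sup_n\BE\nk{V_n}^2<\infty$.
\end{prop}

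\begin{proof}
Write $|W|_\infty=\max_k|W^{(k)}|$ and $\Yh^{(1,2)}=\overline{\Yh}\pm w$. When $\lambda>0$, the analysis members are $\overline{\Yh}+(t\pm t')w$, where
\[
t'=(1+h^2P)^{-1/2},\qquad |t|\le\frac{\sqrt{2P}\,\Theta}{h(\lambda+P)}\le\min\Big\{\frac14,\frac12\sqrt{P/\lambda}\Big\}.
\]
If $h^2P\ge1$, then $|t|+t'\le1$. Otherwise $t'\le1-h^2P/4$ and $|t|\le h^2P/4+1/(4h^2\lambda)$. By convexity and $|w|\le|\Yh|_\infty$, we get in both cases
\[
|Y|_\infty\le\Big(1+\frac1{4h^2\lambda}\Big)|\Yh|_\infty .
\]
We also always have $|Y|_\infty\le|\Yh|_\infty+\|G\|\nk E$. Use the latter bound when $\Theta\le\theta_0$ or $\max\{\Theta,\Xi\}\le N$, as in Proposition \ref{p:step}, and the former otherwise. With properness and the bound on $X$ in \eqref{e:crude}, this gives for every $\epsilon>0$
\[
|V_n|_\infty\le(1+\epsilon)|\Vh_n|_\infty+C_\epsilon(1+|Z_n|).
\]
Assumption \ref{a:energy} gives $|\Psi(u)|\le\sqrt{1-\beta}\,|u|+\sqrt{D_0}$, and $Z_n$ and the forecast noises are bounded in $L^2$. Choose $\epsilon$ with $(1+\epsilon)\sqrt{1-\beta}<1$, take $L^2$ norms and iterate.
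\end{proof}

\section{Conclusion and Discussion}\label{s:conc}
The additive inflation needed for a filter to inherit an energy principle is of order $\min\{\Theta^2,\Xi\}$, and its exact value is $\ls_\beta$. Above this value the filter is mean-square bounded and, with nondegenerate noise, geometrically ergodic. Below it, large ensembles can diverge almost surely. For weak dissipation the two families of filters differ markedly: $c_\Theta$ is of order $1/\beta$ for EnKF, but of order $1/\sqrt\beta$ for ESRF.

Our characterizations concern the energy principle \eqref{e:lyap}. For mere boundedness we have not found the threshold at a fixed ensemble size, and Proposition \ref{p:two} shows that it can be lower. We also leave boundedness undecided for rules that are exactly critical or that oscillate around $\ls_\beta$. The divergent models are maps built for the purpose, so a particular system such as Lorenz 96 may need less inflation. Finally, the results concern stability and give no bound on the accuracy of the filter beyond boundedness of its error.

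\appendix
\section{Elementary claims}
\begin{lem}\label{l:gain}
If $A$ is symmetric and $A\succeq\ell I$ with $\ell>0$, then
\[
\|B^T(A+P)^{-1}\|\le\min\{\|B\|/\ell,\sqrt{T/\ell}\}.
\]
\end{lem}

\begin{proof}
The first bound is immediate. Since $\Ch\succeq0$, we have $|B^Tx|^2\le T\,x^TPx$ for all $x$. For $x=(A+P)^{-1}e$, we have $x^TPx\le e^T(A+P)^{-1}e\le|e|^2/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:crit}]
Let $F_\beta(\lambda)$ be the infimum in \eqref{e:crit}. Put $x=\lambda/(c_\Theta a)$ and $y=\lambda/(c_\Xi\xi)$. The first term of $\Phi_\beta$ is smallest at $s=\beta^{\iota/2}\lambda\le\lambda$, where it equals $(1-\beta)x$. Hence
\begin{equation}\label{e:sandwich}
(1-\beta)(x+y^2)\le F_\beta(\lambda)\le(1-\beta)(x+4y^2).
\end{equation}
Replacing $(\lambda,s)$ by $(c\lambda,cs)$ shows that
\begin{equation}\label{e:scale}
cF_\beta(\lambda)\le F_\beta(c\lambda)\le c^2F_\beta(\lambda)\qquad\text{for }c\ge1 .
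\end{equation}
These two displays prove the first assertion. Monotonicity and homogeneity of $\ls_\beta$ follow because $\Phi_\beta$ decreases in $a$ and $\xi$, and is unchanged when all four arguments are scaled together.

At $\lambda=\ls_\beta$, \eqref{e:sandwich} reads $x+y^2\le1\le x+4y^2$. So $1/3\le\max\{x,y\}\le1$, which is (i). As $\xi\to\infty$ we have $y\to0$, hence $x\to1$. If $\lambda<c_\Xi\xi$, choose $s>0$ with $\lambda+s<c_\Xi\xi$. Then $\Phi_\beta<1-\beta$ for large $a$, so $\lambda<\ls_\beta$. Together with (i), this proves (ii). Finally, (iii) follows from \eqref{e:scale} and $(\gamma/\beta)^2\Phi_\beta\le\Phi_\gamma\le\Phi_\beta$.
\end{proof}

\end{document}
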